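\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\soft}{soft}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Sparse estimation under factor correlation:\\ arbitrary loadings, many groups, and high confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal and Gao found the minimax rate for estimating an $s$-sparse vector in $\R^p$ under equicorrelated Gaussian noise, at a fixed confidence level. We determine the rate, up to universal constants, for every covariance matrix of the form diagonal plus rank one, every $s$, and every failure probability $\delta\le 1/4$. The same formula is sharp with $r$ factors once $\log(1/\delta)\ge r\log(ep)$, and a two-factor example shows that the order $\log p$ in this condition is necessary. We also find the rate for any number of equicorrelated groups of arbitrary sizes. The main tool is a family of smoothed sign tests whose mean functions peak exactly at the two hypotheses being compared. For unrestricted covariance matrices, even approximating the rate is NP-hard.
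\end{abstract}

\section{Introduction}

When noise is strongly correlated, the coordinates that carry no signal reveal something about the noise in the coordinates that do. The size of this gain is known for very few covariance structures. We study it in the factor model
\begin{equation}\label{model}
X=\theta+VW+DZ,\qquad W\sim N(0,I_r),\quad Z\sim N(0,I_p),
\end{equation}
where $W$ and $Z$ are independent and $\theta\in\R^p$ has at most $s$ nonzero entries. The loading matrix $V\in\R^{p\times r}$ and the matrix $D=\mathrm{diag}(\sigma_1,\dots,\sigma_p)$ are known, as is $s$. We order the coordinates so that $\sigma_1\ge\dots\ge\sigma_p>0$, and take $1\le r,s\le p$.

Model (\ref{model}) is the usual description of test statistics affected by a few unobserved common causes, such as batch effects. Equicorrelation at level $\gamma$ is the case $V=\sqrt\gamma\,\one_p$, $D=\sqrt{1-\gamma}\,I_p$, in which all coordinates respond identically to a single cause.

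\subsection{Related work}

The closest work is that of Kotekal and Gao \cite{KG}. Under equicorrelation they proved that the minimax squared error, at a fixed confidence level, has order
\begin{equation}\label{KGrate}
(1-\gamma)s\log\Big(\frac{ep}{s\wedge(p-2s)_+^2}\Big)\wedge p.
\end{equation}
They reduce the difficult part of the problem to robust location estimation and solve it with a kernel mode estimator. Among the questions they leave open are the rate for a general loading vector, the rate for a growing number of equicorrelated groups, and the dependence on the confidence level. We answer these three questions.

The same authors later found the rate for a Gaussian location parameter under mean-shift contamination \cite{KGnull}, by Fourier methods that go back to Jin and Cai; see \cite{CJ}. Subsequent papers treat other noise laws \cite{DIKL} and confidence intervals \cite{WCG}. In these papers the inliers are identically distributed, which corresponds to equal loadings. Signal detection under equicorrelation and with equal-sized groups is studied in \cite{KGtest}, and estimation of $\|\theta\|$ under correlation in \cite{WYT}. Estimating realized factors by robust regression is established methodology in multiple testing \cite{FHG,SZO}. For independent noise, unequal variances or weights appear in \cite{CR,CMS,XH}. Like those papers, we use priors whose sparsity varies with the coordinate.

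To keep track of the confidence level we use minimax quantiles, as in \cite{MVS}.

\begin{definition}
For $\delta\in(0,1/4]$, let $\varepsilon^*(\delta)$ be the infimum of those $\varepsilon$ for which some estimator, possibly randomized, satisfies $\sup_{\|\theta\|_0\le s}P_\theta\{\|\hat\theta-\theta\|>\varepsilon\}\le\delta$.
\end{definition}

\subsection{A preview: the cost of hiding a shift}

Put $Y=D^{-1}X$, $U=D^{-1}V$ and $\eta=D^{-1}\theta$, so that $Y=\eta+UW+Z$. Changing $W$ by $w$ shifts $Y$ by $a=Uw$. Two $s$-sparse vectors can cancel this shift on any $2s$ coordinates, but randomized signals hide it better. Suppose the two hypotheses spend on coordinate $i$ a total probability $x_i$ of being nonzero, with $\sum_i x_i\le 2s$. We show that the evidence which remains in that coordinate is measured by $\psi(a_i,x_i)$, where $\psi(0,x)=0$ and
\[
\psi(a,x)=(1-x)\log\big(1+(1-x)(e^{a^2}-1)\big)\,\Phi(-x/|a|).
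\]
The first two factors reflect the difficulty of locating the uncancelled coordinates. The last factor reflects that a small shift can be imitated by rare larger ones. The evidence left by the best allocation is
\[
I(a)=\min\Big\{\sum_{i=1}^p\psi(a_i,x_i):\ x\in[0,1]^p,\ \sum_{i=1}^p x_i\le 2s\Big\}.
\]
This is a separable convex program with one budget constraint.

\subsection{Main contribution}

Define $\rho(L)=\Psi+\sigma_1^2L+\Omega(L)$, where
\[
\Psi=\sum_{i\le s}\sigma_i^2+s\max_{s\le j\le p}\sigma_j^2\log\frac{ej}{s},
\qquad
\Omega(L)=\sup\big\{\|Vw\|^2:\ \|w\|^2\le L,\ I(Uw)\le L\big\}.
\]

\begin{theorem}\label{main}
Let $\delta\in(0,1/4]$ and $L=\log(1/\delta)$. The following hold with universal constants.
\begin{enumerate}
\item[(i)] If $r=1$, then $\varepsilon^*(\delta)^2\asymp\rho(L)$. A single estimator attains this for all $\delta$, and the minimax expected squared error has order $\rho(1)$.
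\item[(ii)] For every $r$, we have $\rho(L)\lesssim\varepsilon^*(\delta)^2\lesssim\rho(L+r\log(ep))$. In particular, $\varepsilon^*(\delta)^2\asymp\rho(L)$ whenever $L\ge r\log(ep)$.
\end{enumerate}
\end{theorem}

There is no condition on the loadings, the variances or the sparsity. The theorem is new even under equicorrelation.

\begin{corollary}\label{equi}
Let $V=\sqrt\gamma\,\one_p$, $D=\sigma I_p$ and $d=(p-2s)_+$. Then
\[
\varepsilon^*(\delta)^2\asymp\sigma^2\Big(s\log\frac{ep}{s}+L\Big)+p\Big\{\gamma L\wedge\sigma^2\Big[\log\Big(1+\frac{pL}{d^2}\Big)+\frac Ld\Big]\Big\}.
\]
\end{corollary}

For $\sigma^2=1-\gamma$ and $L\asymp1$ this is (\ref{KGrate}). For $L\le p$, the transition at $p-2s\asymp\sqrt p$ moves to $p-2s\asymp\sqrt{pL}$.

\begin{remark}[Unequal loadings]
Let $D=I_p$ and $V=(M,1,\dots,1)^\top$, with $M^2\ge p$ and $s\le p/8$. By convexity, $I(tV)/(p-1)$ lies between $\psi(t,\frac{2s}{p-1})$ and $\psi(t,\frac{2s-1}{p-1})$. Hence
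\[
\varepsilon^*(1/4)^2\asymp s\log\frac{ep}{s}+M^2\Big(\frac1p+\frac{s^2}{p^2\log(e+s^2/p)}\Big).
\]
The logarithmic gain from deconvolution found in \cite{KGnull}, which is invisible in (\ref{KGrate}), can therefore govern estimation of the whole signal.
\end{remark}

Our second result allows arbitrarily many factors at fixed confidence. Partition the coordinates into $R$ known groups, let $\gamma\in[0,1)$ and $\sigma^2=1-\gamma$, and observe
\begin{equation}\label{groups}
X_i=\theta_i+\sqrt\gamma\,W_k+\sigma Z_i\qquad\text{for $i$ in group $k$}.
\end{equation}
Let $N$ be the number of coordinates in groups of size at most $s$. Let $n_1\le\dots\le n_m$ be the sizes of the other groups.

\begin{theorem}\label{groupthm}
In model (\ref{groups}), $\varepsilon^*(\delta)^2\asymp s\omega$ with constants depending only on $\delta\in(0,1/4]$, where
\begin{align*}
\omega={}&\sigma^2\log\frac{ep}{s}+\gamma\log\Big(1+\frac Ns\Big)
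+\max_{j\le m}\Big\{\gamma\log(ej)\wedge\sigma^2\log\Big(1+\frac{s}{(n_j-s)^2}\Big)\Big\}\\
&+\Big\{\gamma\wedge\sigma^2\log\Big(1+\frac{s}{(n_1-2s)_+^2}\Big)\Big\}.
\end{align*}
The last two terms are absent if $m=0$.
\end{theorem}

For groups of equal size $n=p/R$, which is the case raised in \cite{KG}, the rate is
\[
\begin{cases}
\sigma^2s\log\frac{ep}{s}+s\big\{\gamma\wedge\sigma^2\log\big(1+\frac{s}{(n-2s)^2}\big)\big\}&\text{if }s<n/2,\\[3pt]
\sigma^2n\log(eR)+\gamma n+n\big\{\gamma\log(eR)\wedge\sigma^2\log\big(1+\frac{n}{(n-s)^2}\big)\big\}&\text{if }n/2\le s<n,\\[3pt]
s\log\frac{ep}{s}&\text{if }s\ge n.
\end{cases}
\]
Thus a second transition, at $n-s\asymp\sqrt n$, appears when $R$ grows.

\subsection{Notation}

Constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ are positive and universal unless stated otherwise. The standard normal density and distribution function are $\varphi$ and $\Phi$. We write $\clip(x)=(x\wedge1)\vee(-1)$ and read a positive number divided by zero as $\infty$. The affinity of densities $f$ and $g$ is $\int\sqrt{fg}$. For an allocation $x$ we write $y_i=1-x_i$.

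\section{Estimation of the factors: overshooting scores}\label{secfactor}

We first record the properties of $\psi$ that are used throughout. Proofs not given in the main text are in the appendix.

\begin{lemma}\label{basic}
Let $a>0$ and $y=1-x\in[0,1]$.
\begin{enumerate}
\item[(a)] The function $\psi(a,\cdot)$ is convex, nonincreasing and $(2a^2+a)$-Lipschitz.
\item[(b)] For $c\in[0,1]$, $\psi(ca,x)\le c^2\psi(a,x)$.
\item[(c)] We have $\psi(a,x)\le a^2e^{-x^2/(2a^2)}$. If $y\le1/2$, then $\psi(a,x)\le y^2e^{a^2-1/(8a^2)}$.
\item[(d)] If $a\le1$, then $\psi(a,x)\asymp y^2a^2\Phi(-x/a)$. If $a\ge1$, then $\psi(a,x)\asymp y\log(1+ye^{a^2})\ge y^2a^2$.
\end{enumerate}
\end{lemma}

By (b), $I(ca)\le c^2I(a)$ for $c\in[0,1]$, and so $\Omega(CL)\le C\Omega(L)$ for $C\ge1$. By (a) and Lagrange duality, each $a\in\R^p$ has a multiplier $\lambda=\lambda(a)\ge0$ such that
\begin{equation}\label{dual}
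I(a)=\sum_i\psi_*(a_i,\lambda)-2s\lambda,\qquad
\psi_*(a,\lambda):=\min_{0\le x\le1}\{\psi(a,x)+\lambda x\}.
\end{equation}

\subsection{The scores}

Suppose we test whether a coordinate has mean $-b$ or $b$, using an odd score $f$. Near the breakdown point, an outlier must never outweigh an inlier, even slightly. So $m\mapsto Ef(m+Z)$ has to attain its extreme values exactly at $\pm b$. No nonconstant monotone score does this. We use scores that overshoot at $\pm b$ and then fall back.

The tests must also work uniformly as $b$ varies over an octave. Let $\mathcal H$ be the Hilbert space of absolutely continuous functions on $[1,2]$ with $\|\xi\|^2=2\xi(1)^2+2\int_1^2\xi'(t)^2\,dt<\infty$. Note that $\sup_t|\xi(t)|\le\|\xi\|$.

\begin{lemma}\label{scores}
There is a universal $K\ge1$ with the following property. For all $a,\lambda\ge0$ there are odd functions $f_t=f_t^{a,\lambda}$, $t\in[1,2]$, with $f_t(x)$ continuous in $(t,x)$, such that for every $\eta\in\R$ and $Z\sim N(0,1)$,
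\[
f_t(\eta-tKa+Z)\le m+\xi(t)\qquad\text{for all }t\in[1,2].
\]
Here $m$ is a number and $\xi$ is a centered $\mathcal H$-valued function of $Z$, satisfying
\[
m+E\big[\|\xi\|^2e^{\|\xi\|}\big]\le\lambda\one\{\eta\ne0\}-\tfrac12\psi_*(a,\lambda).
\]
\end{lemma}

Pinelis and Sakhanenko \cite{PS} proved that independent centered random vectors in a separable Hilbert space satisfy $E\cosh\|\sum_i\xi_i\|\le\prod_iE(e^{\|\xi_i\|}-\|\xi_i\|)$. Since $e^z-z\le1+z^2e^z$ for $z\ge0$, this inequality, Lemma \ref{scores} and (\ref{dual}) give
\begin{equation}\label{mgf}
E\exp\Big(\sup_{1\le t\le2}\sum_if_t^{a_i,\lambda(a)}(\eta_i-tKa_i+Z_i)\Big)\le2e^{-I(a)/2}
\end{equation}
for every $a\in[0,\infty)^p$ and every $s$-sparse $\eta$.

\subsection{One factor}

Let $r=1$, and write $u=U$ and $v=V$. We build an estimator from pairwise tests, in the manner of Le Cam and Birg\'e \cite{Birge}. For $w\ne w'$, write $|w'-w|=2Kt2^\ell$ with $\ell=\ell(w,w')\in\mathbb Z$ and $t\in[1,2)$. With $a_i=2^\ell|u_i|$, set
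\[
T(w,w')=\sum_i\sign\big(u_i(w'-w)\big)\,f_t^{a_i,\lambda(a)}\Big(Y_i-u_i\frac{w+w'}2\Big).
\]
Write $I_\ell=I(2^\ell u)$ and define
\[
S(w)=1\vee\sup\{I_{\ell(w,w')}:\ w'\ne w,\ T(w,w')>-1\}.
\]
This function is lower semicontinuous in $(w,Y)$. Let $\hat W$ be the smallest minimizer of $S(w)+w^2$.

\begin{proposition}\label{onefactor}
There is a random variable $Q\ge1$ with $P\{Q>z\}\lesssim e^{-z/4}$ such that $\|v(\hat W-W)\|^2\le16K^2\,\Omega(Q)$.
\end{proposition}

\begin{proof}
Condition on $W$. Fix $\ell$ and the sign of $w'-W$. Since the scores are odd, (\ref{mgf}) shows that some such $w'$ has $T(W,w')>-1$ with probability at most $2e^{1-I_\ell/2}$. As $I_{\ell+1}\ge4I_\ell$, summing over those $\ell$ with $I_\ell>z\ge1$ gives
\begin{equation}\label{Stail}
P\{S(W)>z\mid W\}\lesssim e^{-z/2}.
\end{equation}
Also $T(w,w')=-T(w',w)$, so at least one of these two numbers exceeds $-1$. Therefore
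\begin{equation}\label{pair}
I\Big(\frac{w-w'}{4K}\,u\Big)\le I_{\ell(w,w')}\le S(w)\vee S(w').
\end{equation}
Take $Q=S(W)+W^2$. Then $S(\hat W)+\hat W^2\le Q$, so $(\hat W-W)/(4K)$ satisfies both constraints in the definition of $\Omega(Q)$.
\end{proof}

\subsection{Several factors}

When $r>1$, the competitors of $W$ no longer lie on a line. We round the shifts $Uw$ to a lattice, truncate their large entries, and count the resulting patterns by a hyperplane arrangement. The count does not depend on the size or the conditioning of $U$.

\begin{proposition}\label{manyfactors}
For every $r$ and $\delta\le1/4$, there is an estimator $\hat W$ such that, for all $s$-sparse $\theta$, we have $\|V(\hat W-W)\|^2\lesssim\Omega(L+r\log(ep))$ with probability at least $1-\delta/2$.
\end{proposition}

\section{Upper bound}

Let $T_0=\max_{j\ge s}\sigma_j^2\log(ej/s)$, and let $\soft$ denote coordinatewise soft thresholding at $\zeta=2\sqrt{T_0}$. The estimator of the signal is $\hat\theta=\soft(X-V\hat W)$.

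\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Soft thresholding is a contraction, so
\[
\|\hat\theta-\theta\|\le\|\soft(\theta+DZ)-\theta\|+\|V(\hat W-W)\|.
\]
Consider the expected square of the first term. A nonzero coordinate contributes at most $2\sigma_j^2+2\zeta^2$. A zero coordinate contributes at most $\sigma_j^2e^{-\zeta^2/(2\sigma_j^2)}$, which is at most $T_0(s/j)^2$ when $j>s$. The total is $O(\Psi)$. The first term is also $\sigma_1$-Lipschitz in $Z$. By Gaussian concentration, its square is $O(\Psi+\sigma_1^2L)$ with probability at least $1-\delta/2$.

The second term is bounded by Proposition \ref{manyfactors}. When $r=1$, use instead Proposition \ref{onefactor} with $\Omega(Q)\le(1\vee Q/L)\Omega(L)$. For the bound in expectation, use $\Omega(Q)\le Q\,\Omega(1)$.
\end{proof}

\section{Lower bound}\label{seclower}

The next result is the converse of (\ref{mgf}).

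\begin{proposition}\label{priors}
There is a universal $c\in(0,1/10)$ with the following property. If $L\ge1$ and $I(a)\le L$, there are random vectors $\eta^0,\eta^1$, independent of $Z$, such that $P\{\|\eta^j\|_0>s\}\le e^{-3L}$ for $j=0,1$, and the laws of $\eta^0+Z$ and $ca+\eta^1+Z$ have affinity at least $e^{-L/100}$.
\end{proposition}

On coordinates with $|a_i|\le1$ we match moments, as in \cite{LNS,CL}. On the others we adapt the device from \cite{KG} of giving each hypothesis its own half of the coordinates. Stratified sampling lets us do so for unequal shifts without exceeding the sparsity budget, which matters because changing $s$ by one can change the rate by an unbounded factor.

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
\emph{The terms $\Psi$ and $\sigma_1^2L$.} Reveal $W$. If $\theta$ ranges over all vectors supported on the first $s$ coordinates, Anderson's lemma shows that $\varepsilon^*(\delta)^2$ is at least the upper $\delta$-quantile of $\sum_{i\le s}\sigma_i^2Z_i^2$. This quantile is $\gtrsim\sigma_1^2L$. It is also $\gtrsim\sum_{i\le s}\sigma_i^2$, because Markov's inequality gives
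\begin{equation}\label{smallball}
P\Big\{\sum_i\sigma_i^2Z_i^2\le c'\sum_i\sigma_i^2\Big\}\le2P\{Z_1^2\le2c'\}.
\end{equation}
For $j\ge Cs$, Fano's inequality on a Gilbert--Varshamov packing of the first $j$ coordinates gives the standard bound $s\sigma_j^2\log(ej/s)$. For $s\le j<Cs$, this quantity is $O(\sum_{i\le s}\sigma_i^2)$. Hence $\varepsilon^*(\delta)^2\gtrsim\Psi+\sigma_1^2L$.

\emph{The term $\Omega(L)$.} Let $\|w\|^2\le L$, $I(Uw)\le L$ and $Vw\ne0$. Apply Proposition \ref{priors} to $a=Uw$. Under hypothesis $j\in\{0,1\}$, put $\theta=D\eta^j$ and $W'=W-jcw$. Then
\[
X=D(jca+\eta^j+Z)+VW'.
\]
The two laws of $(X,W')$ therefore have affinity at least $e^{-L/100-c^2L/8}\ge\delta^{1/50}$. Their total variation distance is thus at most $(1-\delta^{1/25})^{1/2}$, which is less than $1-9\delta/4$ for $\delta\le1/4$.

Suppose $\hat\theta$ has error at most $\varepsilon$ with probability at least $1-\delta$ on every $s$-sparse signal. Let $z=Vw/\|Vw\|$. Under hypothesis $j$,
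\[
\langle z,X-VW'-\hat\theta\rangle=jc\|Vw\|+\langle z,\theta-\hat\theta\rangle+\langle z,DZ\rangle.
\]
This is within $\varepsilon+\sigma_1\sqrt{6L}$ of $jc\|Vw\|$, except with probability $\delta+2\delta^3\le9\delta/8$. The total variation bound now forces $c\|Vw\|\le2\varepsilon+2\sigma_1\sqrt{6L}$. Together with the first part, this gives $\varepsilon^*(\delta)^2\gtrsim\Omega(L)$. The bound in expectation follows from Markov's inequality at $\delta=1/4$.
\end{proof}

\section{Multiple random effects}\label{secgroups}

In model (\ref{groups}), applying the one-factor estimator to every group pays for the sparsity budget $R$ times. The remedy is to apply it to only a bounded number of groups.

Groups that a signal could fill, or nearly fill, are handled by thresholding the raw data. On the other groups we center the data within each group and fit sparse least squares. This can fail only where the fit is dense, or in the one group that may hold most of the support of $\theta$. We show that a count of observations far from the group median ranks that group among the top four whenever it matters. The one-factor estimator is then applied to a shortlist of at most eleven groups. Appendix \ref{appgroups} gives the details and the matching lower bound.

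\section{Discussion}

\subsection{Connection to robust regression}

Suppose $Y=wu+\eta+Z$, where $u\in\R^p$ is any fixed design, $w\in\R$ is an unknown constant, and $\|\eta\|_0\le s$. The minimax quantile of $|\hat w-w|$ at level $\delta\le1/4$ has order
\[
\sup\{t\ge0:\ I(tu)\le\log(1/\delta)\}.
\]
A minimizer of $S$ attains this by (\ref{Stail}) and (\ref{pair}). The lower bound follows from Proposition \ref{priors} and the total variation bound of Section \ref{seclower}. This extends the known-variance location rate of \cite{KGnull}, where $u=\one_p$ and $\delta$ is fixed, to all designs and confidence levels.

\subsection{Two factors differ from one}

Theorem \ref{main}(i) does not extend to $r=2$.

\begin{proposition}\label{two}
For infinitely many $p$, there is a model with $r=2$ and $D=I_p$ in which $\varepsilon^*(1/4)^2\gtrsim\rho(1)\log p$.
\end{proposition}

Since $\rho(L)\le L\rho(1)$, the formula $\varepsilon^*(\delta)^2\asymp\rho(L)$ fails in this example whenever $L=o(\log p)$. For fixed $r\ge2$, the range of confidence levels in Theorem \ref{main}(ii) is therefore optimal in order.

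\subsection{Other correlation structures}

Every positive definite covariance matrix has the form (\ref{model}) with $r=p$. No efficiently computable formula can cover them all, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{hard}
Given $s$ and rational $V$ and $D$, it is NP-hard to approximate $\varepsilon^*(1/4)$ within a factor $2^p$.
\end{proposition}

For general loadings with $r\ge2$ and fixed $\delta$, Theorem \ref{main} determines the squared rate only within a factor $r\log(ep)$. We leave the exact rate in that case open. We also do not address adaptation to $s$, $V$ and $D$, or fast computation of the estimators.

\appendix
\section{Proofs}

\subsection{The cost function}

\begin{proof}[Proof of Lemma \ref{basic}]
With $b=e^{a^2}-1$, the function $y\log(1+by)$ is convex and increasing on $[0,1]$. It is at most $a^2$, and its derivative is at most $2a^2$. Also $\Phi(-x/a)$ is convex and decreasing for $x\ge0$, with slope at most $1/a$ in absolute value. This gives (a). Part (b) holds because $z\mapsto\log(1-y+ye^z)$ is convex and vanishes at $0$. Part (c) uses $\Phi(-z)\le e^{-z^2/2}$ and $\log(1+z)\le z$. For (d), if $a\le1$ then $\log(1+by)\asymp ya^2$. If $a\ge1$ then $\Phi(-x/a)\asymp1$ and $b\asymp e^{a^2}$, and the last inequality follows from concavity of the logarithm.
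\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
We have $\Omega(L)=p(\gamma L\wedge\sigma^2a_*^2)$, where $a_*=\sup\{a:I(a\one_p)\le L\}$. If $d=0$ then $a_*=\infty$. Otherwise, by convexity,
\[
I(a\one_p)=d\log\Big(1+\frac dp(e^{a^2}-1)\Big)\Phi\Big(-\frac{2s}{pa}\Big).
\]
Without the last factor, this equals $L$ at
\[
a_L^2=\log\Big(1+\frac pd(e^{L/d}-1)\Big)\asymp\log\Big(1+\frac{pL}{d^2}\Big)+\frac Ld.
\]
The last factor is at most $1$, and it is at least $\Phi(-1)$ when $a\ge2s/p$. So, by the convexity used for Lemma \ref{basic}(b), $a_L^2\le a_*^2\lesssim a_L^2+s^2/p^2$. The contribution $\sigma^2s^2/p$ is absorbed by $\Psi\asymp\sigma^2s\log(ep/s)$.
\end{proof}

\subsection{Overshooting scores}

\begin{proof}[Proof of Lemma \ref{scores}]
If $a\lambda=0$, take $f_t=0$. Otherwise put $B=Ka$. We choose a large constant $B_0$ first, and then $K$ sufficiently large.

In each case $f_t=\lambda'f^0_t$ with $0<\lambda'\le\lambda$. We will show that $f^0_t(\eta-tB+Z)\le m^0+\xi^0(t)$ with $\xi^0$ centered, where $m^0=1/2$ if $\eta\ne0$, and $m^0=-g/2$ for some $g\le1$ if $\eta=0$. Put $\xi=\lambda'\xi^0$, and let $\Gamma$ bound $E[\|\xi\|^2e^{\|\xi\|}]$ for all $\eta$. It then suffices to prove
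\begin{equation}\label{goal}
\lambda'g-2\Gamma\ge\psi_*(a,\lambda).
\end{equation}
Taking $x=0$ gives $\psi_*(a,\lambda)\le a^2$. Taking $y=2\beta/\lambda$ in Lemma \ref{basic}(c) gives
\begin{equation}\label{deficit}
\psi_*(a,\lambda)\le\lambda-\beta\qquad\text{if }0\le\beta\le\lambda/4\text{ and }4\beta e^{a^2-1/(8a^2)}\le\lambda^2.
\end{equation}

\medskip\noindent\textbf{Case 1: $B\ge B_0$ and $\lambda\le1$.}
Let $\lambda'=\lambda$, $F=\Phi-\frac12$, $b=tB$ and $\kappa_b=\sqrt2e^{-b^2/8}$. Define
\[
g_b(m)=F(m/\sqrt2)-\kappa_bF(m/2),\qquad
f^0_t(x)=\frac{F(x)-\kappa_bF(x/\sqrt3)}{2g_b(b)}.
\]
Then $Ef^0_t(m+Z)=g_b(m)/(2g_b(b))$. The derivative $g_b'(m)$ has the sign of $b^2-m^2$, and $g_b(\infty)=(1-\kappa_b)/2>0$. Hence $\max|g_b|=g_b(b)\ge(1-\kappa_b)/2$.

If $\eta=0$, let $q(t)=f_t^0(-b+Z)$, which has mean $-1/2$. If $\eta\ne0$, put $m=\eta-b$ and let
\[
q(t)=\frac{F\big((m\vee\tfrac b4)+Z\big)-\kappa_bF\big((m+Z)/\sqrt3\big)}{2g_b(b)}\ge f_t^0(m+Z).
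\]
Then $Eq(t)\le1/2$. This is clear for $m\ge b/4$. For $m<b/4$, the numerator has mean at most $F(b/(4\sqrt2))+\kappa_b/2$, which is at most $(1-\kappa_b)/2$ because $b\ge B_0$. So we may take $g=1$ and $\xi^0=q-Eq$.

When $|Z|\le B/8$, the argument of the first $F$ in $q$ stays at distance at least $B/8$ from zero, with a fixed sign. Subtracting the deterministic function $\pm1/(4g_b(b))$ from $q$, and bounding the remainder and its derivative in $t$, gives
\[
\|\xi^0\|\lesssim B\big(e^{-B^2/128}+\one\{|Z|>B/8\}\big).
\]
Thus $\Gamma=\lambda^2e^{-B^2/200}$ is valid for large $B_0$. Now (\ref{deficit}) with $\beta=2\Gamma$ gives (\ref{goal}), provided $K\ge20$.

\medskip\noindent\textbf{Case 2: $B\ge B_0$ and $\lambda>1$.}
Let $\lambda'=\lambda\wedge B^2/10$ and $f^0_t=\frac12\clip$. If $\eta\ne0$, take $\xi^0=0$. If $\eta=0$, the score is at most $-\frac12+\one\{Z>B-1\}$, and we let $\xi^0$ be the centered indicator. With $\pi_B=\Phi(1-B)$, we get $g=1-2\pi_B$ and $\Gamma=2\lambda'^2e^{\sqrt2\lambda'}\pi_B$. Therefore $\lambda'g-2\Gamma\ge\lambda'-e^{-B^2/4}$. If $\lambda'=\lambda$, apply (\ref{deficit}) with $\beta=e^{-B^2/4}$. Otherwise the bound exceeds $B^2/20\ge a^2$.

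\medskip\noindent\textbf{Case 3: $B<B_0$.}
Here $a<B_0/K$ is as small as we wish. The odd function $G_0(m)=\sin^4(m)/m^3$ attains its maximum at some $m_0\in(0,\pi)$. Put $G(m)=G_0(m_0m)/(2G_0(m_0))$. Then $|G|\le1/2=G(1)$, and $G(m)\gtrsim m$ on $[0,1]$. Since $(\sin m/m)^4$ is the Fourier transform of a cubic spline, $G(m)=\int_0^\infty\sin(\zeta m)k(\zeta)\,d\zeta$ for a $C^1$ function $k$ of compact support. Define
\[
f^{[h]}(x)=\int_0^\infty\sin(\zeta x)\,e^{\zeta^2/2}\,h\,k(h\zeta)\,d\zeta.
\]
Then $Ef^{[h]}(m+Z)=G(m/h)$. Each of $|f^{[h]}|$, $h|\partial_xf^{[h]}|$ and $h|\partial_hf^{[h]}|$ is at most $Ce^{C/h^2}$, uniformly in $x$.

Take $f^0_t=f^{[th]}$ with $h\ge B$, and let $\xi^0$ be the centered score. For a universal $A\ge1$ not depending on $K$,
\[
\|\xi^0\|\le Ae^{A/h^2},\qquad g=2G(B/h)\ge\frac{B}{Ah}.
\]
Let $\Upsilon(h)=6A^2e^{2A/h^2}$ and $\lambda'=\lambda\wedge a/\Upsilon(1)$. Define $h_0\in(0,1]$ by $\lambda'\Upsilon(h_0)=a$, and take $h=h_0\vee B$. Then $\|\xi\|\le1$, so we may take $2\Gamma=\lambda'^2\Upsilon(h)\le\lambda'a$. There are three possibilities.
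\begin{itemize}
\item If $\lambda'<\lambda$, then $h_0=1$ and $h\le B_0$. Hence $\lambda'g-2\Gamma\ge\frac{a^2}{\Upsilon(1)}\big(\frac{K}{AB_0}-1\big)\ge a^2$.
\item If $\lambda'=\lambda$ and $B<h_0$, then $\lambda g-2\Gamma\ge\lambda a\big(\frac{K}{Ah_0}-1\big)$. Lemma \ref{basic}(c) at $x=2\sqrt A\,a/h_0\le1$ gives $\psi_*(a,\lambda)\le\lambda a(6A^2+2\sqrt A/h_0)$, which is smaller.
\item If $\lambda'=\lambda$ and $B\ge h_0$, then $g=1$. Apply (\ref{deficit}) with $\beta=\lambda^2\Upsilon(B)\le\lambda a$. Its last condition reads $24A^2\exp\big(\frac{2A}{K^2a^2}+a^2-\frac1{8a^2}\big)\le1$, which holds for large $K$.
\end{itemize}
This proves (\ref{goal}) in all cases.
\end{proof}

\subsection{Several factors}

\begin{proof}[Proof of Proposition \ref{manyfactors}]
Let $\Lambda=C_0(L+r\log(ep))$ and $M^2=C_1\Lambda$. We choose $C_1$ large first, and then $C_0$.

\emph{Truncation.} We claim that for $b\in[0,\infty)^p$,
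\begin{equation}\label{trunc}
I(b\wedge M)\le2\Lambda\quad\Longrightarrow\quad I(b)\lesssim\Lambda.
\end{equation}
Let $x$ be optimal for $b\wedge M$, and let $J=\{i:b_i>M\}$. Lemma \ref{basic}(d) gives $\psi(M,x_i)\gtrsim M^2(y_i-e^{-M^2/2})$. So $\sum_Jy_i\le C\Lambda/M^2+pe^{-M^2/2}<1$, and hence $|J|\le2s$. Raise $x_i$ to $1$ on $J$, and restore feasibility by lowering the other $x_i$ by a total of less than $1$. By Lemma \ref{basic}(a), this costs at most $3M^2$. The claim follows.

\emph{The estimator.} Let $[z]$ be the coordinatewise rounding of $z$ to $p^{-1/2}\mathbb Z^p$, and let $\mathcal M=\{[Uw]:w\in\R^r\}$. For $\mu,\mu'\in\mathcal M$, put $a_i=(|\mu_i'-\mu_i|/(2K))\wedge M$ and $\lambda=\lambda(a)$. Let $f_i=f_1^{a_i,\lambda}$ if $a_i<M$, and $f_i=\frac12\psi_*(M,\lambda)\clip$ otherwise. Define
\[
T(\mu,\mu')=\sum_i\sign(\mu_i'-\mu_i)\,f_i\Big(Y_i-\frac{\mu_i+\mu_i'}2\Big).
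\]
Call $\mu$ accepted if $T(\mu,\mu')<0$ for all $\mu'$ with $I(a)>\Lambda$. By antisymmetry, any two accepted points have $I(a)\le\Lambda$. Let $\hat W$ be a point with $\|\hat W\|^2\le\Lambda$ and $[U\hat W]$ accepted, or $0$ if there is none.

\emph{The truth is accepted.} Fix $\mu\in\mathcal M$, and suppose first that $Y=\eta+\mu+Z$. Except with probability $e^{-\Lambda}$, all $|Z_i|\le M-1$. On that event, each term with $a_i=M$ is at most $\lambda\one\{\eta_i\ne0\}-\psi_*(M,\lambda)/2$. Replace these terms by their bounds. As in (\ref{mgf}), the resulting sum is nonnegative with probability at most $2e^{-I(a)/2}$.

This sum depends on $\mu'=[Uw]$ only through the numbers $\sign(\mu_i'-\mu_i)a_i$. Each is a monotone step function of $(Uw)_i$ with $O(M\sqrt p)$ steps. Since $n$ hyperplanes divide $\R^r$ into at most $(2n+1)^r$ faces, there are at most $(CMp^{3/2})^r\le e^{\Lambda/8}$ distinct sums. So $\mu$ is rejected with probability at most $e^{-\Lambda/4}$.

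Now condition on $W$ and let $\mu=[UW]$. Since $\|UW-\mu\|\le1$, the Cauchy--Schwarz inequality for the Gaussian likelihood ratio bounds the actual rejection probability by $e^{1/2-\Lambda/8}\le\delta/4$. Also $P\{\|W\|^2>\Lambda\}\le\delta/4$.

\emph{Conclusion.} Outside these two events, let $\Delta=(\hat W-W)/(4K)$ and $b_i=|(U\Delta)_i|$. Let $a$ be the vector attached to the accepted points $[UW]$ and $[U\hat W]$. Where these points differ, $b_i\wedge M\le a_i$. Where they agree, $b_i^2\le1/p$. Thus $I(b\wedge M)\le\Lambda+1$, and (\ref{trunc}) gives $I(U\Delta)\lesssim\Lambda$. As $\|\Delta\|^2\le\Lambda$, we obtain $\|V\Delta\|^2\le\Omega(C\Lambda)\lesssim\Omega(L+r\log(ep))$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{moments}
For $b\in(0,1]$ and $x\in[0,1]$, there are probability measures $P_\pm$ with $P_\pm(\{\pm b\})\ge1-x/2$ and
\[
\int\big(\sqrt{P_+*\varphi}-\sqrt{P_-*\varphi}\big)^2\lesssim(1-x)^2b^2e^{-x^2/(160b^2)}.
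\]
\end{lemma}

\begin{proof}
Let $n=\lfloor x^2/(2\pi b)^2\rfloor$ and $A=\sqrt n/2$. If $n\ge1$, then $b\le A$. Bernstein's inequality $|q'(z)|\le n(A^2-z^2)^{-1/2}\max_{[-A,A]}|q|$, for polynomials $q$ of degree at most $n$, gives
\[
|q(b)-q(-b)|\le2\pi\sqrt n\,b\,\max_{[-A,A]}|q|.
\]
By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu$ on $[-A,A]$, of total variation at most $2\pi\sqrt n\,b\le x$, such that $\Delta=\delta_b-\delta_{-b}-\nu$ has vanishing moments of orders $0,\dots,n$. If $n=0$, take $\nu=0$.

The positive and negative parts $\nu^\pm$ have a common mass $m\le x/2$. Put $\alpha=1-x/2$ and $z=(1-x)/(1-m)$, so that $z\le\alpha$ and $z\le2(1-x)$. Then
\[
P_\pm=\alpha\delta_{\pm b}+(\alpha-z)\delta_{\mp b}+z\nu^\mp
\]
are probability measures with $P_+-P_-=z\Delta$. Moreover $(P_++P_-)*\varphi\ge e^{-1/2}\varphi$. By the Hermite expansion, the integral in the lemma is at most
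\[
e^{1/2}z^2\int\frac{(\Delta*\varphi)^2}{\varphi}=e^{1/2}z^2\sum_{j>n}\frac{\Delta_j^2}{j!},
\]
where $\Delta_j$ is the $j$th moment of $\Delta$. For $j>n$, we have $|\Delta_j|\le2b+2\pi\sqrt j\,b\,(j/4)^{j/2}$. Hence $\Delta_j^2/j!\lesssim b^2j(e/4)^j$, and the sum is $O(b^2e^{-n/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{priors}]
By symmetry, assume $a_i\ge0$. Let $x$ be optimal for $I(a)$. We build the priors independently on several sets of coordinates. On each set we show that the affinity is at least $e^{-Cc^2L}$, with $C$ not depending on $c$. Taking $c$ small then proves the result. Coordinates with $a_i=0$ receive no signal.

\emph{Small shifts.} Let $\mathcal S=\{i:0<a_i\le1\}$ and $x_{\mathcal S}=\sum_{\mathcal S}x_i$. If $x_{\mathcal S}\le48L$, put $x_i'=0$. Otherwise put $x_i'=(1-\kappa)x_i$, where $\kappa=\sqrt{12L/x_{\mathcal S}}\le1/2$. In both cases,
\begin{equation}\label{slack}
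\sum_{i\in\mathcal S}(1-x_i')^2a_i^2e^{-4x_i'^2/a_i^2}\lesssim L.
\end{equation}
In the first case this follows from $a_i^2\lesssim\psi(a_i,x_i)+x_i$, which is seen by comparing $x_i$ with $a_i/2$. In the second, use $(1-x_i')^2\le2y_i^2+2\kappa^2x_i$, the bound $e^{-z^2}\lesssim\Phi(-z)$, and Lemma \ref{basic}(d).

Apply Lemma \ref{moments} with $b=ca_i/2$ and $x=x_i'$. Independently over $i$, draw $\eta_i^0-b$ from $P_-$ and $\eta_i^1+b$ from $P_+$. Each squared Hellinger distance is $O(c^2)$, and by (\ref{slack}) their sum is $O(c^2L)$. This gives the affinity bound. Each coordinate is nonzero with probability at most $x_i'/2$. By the Chernoff bound, the number of nonzero coordinates exceeds $x_{\mathcal S}/2$ with probability at most $e^{-\kappa^2x_{\mathcal S}/4}=e^{-3L}$; in the first case it is zero.

\emph{Large shifts.} The remaining budget is $s'=s-\lfloor x_{\mathcal S}/2\rfloor$. Coordinates with $a_i>1$ and $y_i>1/8$ receive no signal. They satisfy $a_i^2\lesssim\psi(a_i,x_i)$, so the affinity bound holds on them.

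Let $E=\{i:a_i>1,\ y_i\le1/8\}$, $y_E=\sum_Ey_i$ and $d=|E|-2s'$. Since $\sum_Ex_i\le2s'$, we have $d\le y_E$. For a partition $E=E_0\cup E_1$ and a random set $J\subset E_1$, put
\[
\eta^0_i=ca_i\one\{i\in E_0\},\qquad\eta_i^1=-ca_i\one\{i\in E_1\setminus J\}.
\]
On $E$, the vectors $\eta^0$ and $ca+\eta^1$ differ only on $J$. If $d\le0$, take $|E_0|,|E_1|\le s'$ and $J=\emptyset$, and we are done.

Suppose $d\ge1$. By Lemma \ref{basic}(d) and Markov's inequality, the indices in $E$ with $\log(1+y_ie^{a_i^2})\le CL/y_E$ carry $y$-mass at least $y_E/2$. Call them good. Let $E_1$ consist of the $s'+d$ indices with the largest values of $y_i\one\{i\text{ good}\}$. Its good indices have mass at least $d/4$. Since each $y_i\le1/8$, we can greedily select $d$ disjoint sets of good indices in $E_1$, each of mass in $[1/8,1/4]$.

Form $J$ by choosing one index from each set independently, with probabilities $q_i$ proportional to $y_i$. Then $q_i\le8y_i$, and both signals have exactly $s'$ nonzero entries in $E$. On each of the $d$ sets, the $\chi^2$ divergence satisfies
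\[
1+\chi^2=1+\sum_iq_i^2(e^{c^2a_i^2}-1)\le\max_i\big(1+q_i(e^{a_i^2}-1)\big)^{c^2}\le e^{8Cc^2L/y_E}.
\]
The affinity is at least $(1+\chi^2)^{-1/2}$. Multiplying over the $d\le y_E$ sets completes the proof.
\end{proof}

\subsection{Multiple random effects}\label{appgroups}

\begin{proof}[Proof of the lower bound in Theorem \ref{groupthm}]
It suffices to take $\delta=1/4$ and $\gamma>0$, since the first term of $\omega$ follows by revealing $W$. The fourth term follows from Corollary \ref{equi}, applied to the group of size $n_1$.

\emph{Third term.} Fix $j$, write $d_k=n_k-s$, and let
\[
a^2=c\{\gamma\log(ej)\wedge\sigma^2\log(1+s/d_j^2)\}.
\]
Test $\theta=0$ against the following prior: choose $k\le j$ uniformly, and put the value $a$ on $s$ uniformly chosen coordinates of group $k$. This is the same as adding $a$ to the random effect and subtracting $a$ from $d_k$ random coordinates. By data processing and the binomial bound for the hypergeometric moment generating function, the divergence for a given $k$ satisfies
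\[
1+\chi_k^2\le e^{a^2/\gamma}\Big(1+\frac{d_k}{n_k}(e^{a^2/\sigma^2}-1)\Big)^{d_k}\le(e^2j)^c\le1+ce^2j.
\]
The groups are independent, so the mixture has $\chi^2=j^{-2}\sum_k\chi_k^2\le ce^2$. For small $c$ the total variation distance is below $1/2$, and $\varepsilon^*(1/4)^2\ge sa^2/4$.

\emph{Second term.} Reveal $Z$. Use only groups of size at most $s$, and signals constant on each group. If $N\le Cs$, choose groups of total size between $(s\wedge N)/2$ and $s$. Anderson's lemma and (\ref{smallball}) give the bound $\gamma(s\wedge N)$, which suffices.

Otherwise $J=\lfloor N/(4s)\rfloor$ is large. List the groups by decreasing size and cut the list into batches of $J$, the last possibly incomplete. Let $M_b$ and $m_b$ be the largest and smallest sizes in batch $b$. Then $m_b\ge M_{b+1}$ and $\sum_{b\ge2}M_b\ge3s$. We can select complete batches with $\sum M_b\le s$ and $\sum m_b\ge s/8$. Indeed, if $m_1\ge s/8$, select the first batch. If not, select batches $2,3,\dots$ for as long as $\sum M_b\le s$.

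In each selected batch, put the value $a=\sqrt{\gamma\log(J)/10}$ on one uniformly chosen group. By Fano's inequality, any guess of that group is right with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ the wrongly guessed batches carry at least half of $\sum m_b$. Taking the guess nearest to $\hat\theta$ in each batch shows that $\|\hat\theta-\theta\|^2\gtrsim sa^2$ on this event.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{groupthm}]
Constants may depend on $\delta$. ``With high probability'' means except with probability $\delta/20$.

\emph{Step 1: groups treated by thresholding.} On any $M$ coordinates, soft thresholding $X$ at $\sqrt{2\log(1+M/s)}$ has risk $O(s\log(1+M/s))$. This uses only the marginal variances, which equal one. Apply it to the groups of size at most $s$. Apply it separately to the groups $j=1,\dots,J$ for which $\sigma^2\log(1+s/(n_j-s)^2)>\omega$, if there are any. These satisfy $n_j\le2s$, $\gamma\log(eJ)\le\omega$ and $J\le p/s$. Both risks are therefore $O(s\omega)$.

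Discard these groups, and put $H=\omega/\sigma^2$. At most $e^H$ groups remain, and each satisfies $n_k>s$ and $s\le(n_k-s)^2e^H$.

\emph{Step 2: the shortlist.} Draw independent standard normal vectors $G_1,G_2,G_3$, and put $X^{(l)}=X+\sqrt3\sigma(G_l-\bar G)$. These three copies share $\theta$ and $W$, and have independent noise of variance $3\sigma^2$. Rescale so that this noise $Z^{(l)}$ is standard. The target squared error is now $O(sH)$.

Let $\Pi$ denote centering within groups. Let $\tilde\theta$ minimize $\|\Pi X^{(1)}-\Pi\beta\|$ over $s$-sparse $\beta$, and put $\Delta=\tilde\theta-\theta$. The basic inequality for least squares and a union bound over supports give $\|\Pi\Delta\|^2\lesssim s\log(ep/s)$ with high probability.

Call a group medium if $n_k\le4s$. Let $h^2=CH$ with $C$ large, and $q(z)=P\{|z+Z_1|>h\}$. For each medium group, let $c_k$ be the median of $X^{(1)}$ on that group, and define
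\[
N_k=\#\{i\text{ in group }k:\ |X_i^{(2)}-c_k|>h\}-n_kq(0).
\]
The shortlist consists of the four medium groups with the largest $N_k$, together with the at most seven groups on which $\tilde\theta$ has more than $s/8$ nonzero entries. On each shortlisted group, apply the estimator of Theorem \ref{main}(i) to $X^{(3)}$. Elsewhere use $\tilde\theta$.

The shortlist is independent of $(W,Z^{(3)})$. By Theorem \ref{main}(i) and Corollary \ref{equi}, a shortlisted group has conditional risk, in the original units, of order at most
\[
\sigma^2s\log\frac{ep}s+n_k\Big\{\gamma\wedge\sigma^2\log\Big(1+\frac{n_k}{(n_k-2s)_+^2}\Big)\Big\}\lesssim s\omega.
\]
Here we used that the second term is at most $4\sigma^2$ if $n_k>4s$.

\emph{Step 3: groups off the shortlist.} Let $j_k$ be the number of nonzero entries of $\theta$ in group $k$, and let $\Delta_{(k)}$ be the restriction of $\Delta$ to that group. If $\|\Delta_{(k)}\|_0\le7n_k/8$, the Cauchy--Schwarz inequality gives $\|\Delta_{(k)}\|^2\le8\|\Pi\Delta_{(k)}\|^2$. This covers every group off the shortlist, except a medium group with $j_k>3s/4$. There is at most one such group. Suppose it exists, and denote it by $*$.

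Let $e_k$ be the median of $\theta+Z^{(1)}$ on group $k$, which is $c_k$ minus the random effect. Suppose that $|e_*|<2h$ and that $*$ is off the shortlist. On this group, the vector $\Delta-Z^{(1)}=\tilde\theta-(\theta+Z^{(1)})$ has at least $3n_*/8$ entries below $2h$, and at least $3n_*/8$ entries above $-2h$. Its mean is therefore $O(h+\|\Pi(\Delta-Z^{(1)})_{(*)}\|/\sqrt{n_*})$ in absolute value. Hence, with high probability,
\[
\|\Delta_{(*)}\|^2\lesssim sh^2+\|\Pi\Delta\|^2+\|Z^{(1)}_{(*)}\|^2\lesssim sH.
\]

\emph{Step 4: if $|e_*|\ge2h$, then $*$ is shortlisted.} Let $d\ge1$ be the minimum of $n_k-s$ over medium groups, so that $s\le d^2e^H$. Let $b=\sum_{k\ne*}j_k$.

Every medium group $k\ne*$ has $j_k<n_k/4$. By Markov's inequality, $P\{|e_k|>h/2\}\le4e^{-h^2/8}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $|\Phi(e_k)-\frac12|\le j_k/n_k+h/\sqrt{n_k}$ except with probability $2e^{-2h^2}$. So with high probability all these groups satisfy $|e_k|\le h/2$ and $n_ke_k^2\lesssim h^2(j_k+h^2)$. Since $q'(0)=0$ and $|q''|\lesssim he^{-h^2/8}$ on $[-h/2,h/2]$, it follows that
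\[
n_k(q(e_k)-q(0))\le(j_k+1)/8.
\]
Given $Z^{(1)}$, the count over the null coordinates of such a group has variance at most $4sq(h/2)\le4d^2e^{H-h^2/8}$. By Chebyshev's inequality and a union bound, with high probability every such count is within $d/8$ of its conditional mean. Thus $N_k\le2j_k+d/4$ for all medium $k\ne*$.

Group $*$ has $z=n_*-j_*\ge d+b$ null coordinates. When $|e_*|\ge2h$, each is counted except with probability $e^{-h^2/2}$. So with high probability at least $3z/4$ of them are counted. Since $q$ is minimized at $0$, the count over the other coordinates stochastically dominates $\mathrm{Binomial}(j_*,q(0))$. It is therefore at least $j_*q(0)-d/8$ with high probability. Hence
\[
N_*\ge3z/4-zq(0)-d/8\ge(d+b)/2.
\]
A medium group $k\ne*$ with $N_k\ge N_*$ must now have $j_k>b/4$. There are at most three of these, so $*$ is shortlisted.
\end{proof}

\subsection{Limits of the characterization}

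\begin{proof}[Proof of Proposition \ref{two}]
Let $M$ be a large integer, $s=2M-2$ and $p=s+2M$. For $w\in\R^2$ put $\alpha=M^2w_1$. Define $V$ so that the first $s$ entries of $Vw$ equal $M^4\alpha$, and the remaining entries form the $M$ pairs
\[
M^4(w_2-jw_1)\pm\alpha,\qquad j=1,\dots,M.
\]

Suppose $\|w\|\le1$, $I(Vw)\le1$ and $|\alpha|\ge1$. All but at most one $j$ satisfy $|w_2-jw_1|\ge|w_1|/2$. So $2s$ entries of $Vw$ have size at least $M|\alpha|$, and one more has size at least $|\alpha|$. Every feasible allocation has $\sum y_i\ge1$ over these $2s+1$ entries. Either the last has $y_i\ge1/2$, or another has $y_i\ge1/(8M)$. In both cases Lemma \ref{basic}(d) gives $I(Vw)\gtrsim\alpha^2$. Thus $|\alpha|\lesssim1$ for every $w$ in the definition of $\Omega(1)$, and $\rho(1)\lesssim M^9$.

Now take $\alpha^2=\log(M)/4$ and $w^j=\alpha M^{-2}(1,j)$. Let $z^j$ equal $(\alpha,-\alpha)$ on pair $j$ and vanish elsewhere. Let $\theta^0$ equal $M^4\alpha$ on the first $s$ coordinates and vanish elsewhere. Then $\theta^j=\theta^0-Vw^j+z^j$ is supported on the pairs other than $j$, so it is $s$-sparse. Under $\theta^j$,
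\[
X=\theta^0+V(W-w^j)+z^j+Z.
\]
We have $\max_j\|w^j\|\to0$. The uniform mixture of the laws $N(z^j,I_p)$ has $\chi^2$ divergence $(e^{2\alpha^2}-1)/M\to0$ from $N(0,I_p)$. So the total variation distance between $P_{\theta^0}$ and the uniform mixture of the $P_{\theta^j}$ tends to zero. Finally, $\|\theta^j-\theta^0\|^2\ge sM^8\alpha^2\asymp M^9\log p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hard}]
It is NP-complete to decide whether the kernel of an integer matrix $A\ne0$ contains a nonzero $k$-sparse vector \cite{TP}. Replacing the kernel by $\{(z,z):Az=0\}$, we may assume $k=2s$. Let $V$ be the orthogonal projection onto $\ker A$, and let $D=\sigma I_p$.

If such a vector exists, normalize it and write it as a difference of two $s$-sparse vectors. Their laws have total variation distance at most $2\Phi(1/2)-1<1/2$, so $\varepsilon^*(1/4)\ge1/2$.

Otherwise, any set of at most $2s$ columns of $A$ has Gram determinant at least $1$. Hence $\|Az\|\ge\|A\|_F^{-p}\|z\|$ for all $2s$-sparse $z$. An $s$-sparse minimizer $\hat\theta$ of $\|A(X-\beta)\|$ satisfies $\|A(\hat\theta-\theta)\|\le2\sigma\|AZ\|$. So $\varepsilon^*(1/4)\le4\sigma\|A\|_F^{p+1}$. A rational $\sigma$ of polynomial bit length separates the two cases by a factor greater than $4^p$.
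\end{proof}

\end{document}
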